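\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,url}
\numberwithin{equation}{section}

\newcommand{\Cm}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Contractivity and monotonicity fail beyond $SU(1,1)$]
{Contractivity and monotonicity for coherent states fail beyond $SU(1,1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On the sphere, the plane, the disc and the complex ball, coherent states maximize the ratio of the $L^q$ norm to the $L^p$ norm for all $0<p<q$. We find all simple Lie groups of Hermitian type for which this is true throughout the holomorphic discrete series: up to coverings, $SU(1,1)$ is the only one. For every other group it fails already at $p=1$. For each $p<2$ it fails on large groups by a factor exponential in the dual Coxeter number. For $SU(n,1)$, $n\ge2$, we give explicit counterexamples, arbitrarily close to a coherent state, for every pair $0<p<q<2$. It follows that the sharp monotonicity theorem of Kulikov, Nicola, Ortega-Cerd\`a and Tilli does not extend to homogeneous K\"ahler manifolds, and neither do their sharp $L^p$ Wehrl and Faber--Krahn inequalities. The Wehrl entropy conjecture itself, which concerns $p=2$, is not decided here.
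\end{abstract}
\maketitle

\section{Main results and applications}

Kulikov, Nicola, Ortega-Cerd\`a and Tilli \cite{KNOT}, building on \cite{NT} and \cite{Kul}, proved a monotonicity theorem for the distribution of functions whose Laplacian is bounded below. They deduced that coherent states are the most concentrated vectors, in every $L^p$ normalization, for $SU(2)$, the Heisenberg group and $SU(1,1)$. They also recalled the expectation of Lieb and Solovej that Wehrl's phenomenon is common to all semisimple groups, and suggested that their scheme might cover many further cases.

The apparent obstacle is that the scheme needs a sharp isoperimetric inequality. We show that for noncompact groups the obstacle lies deeper, because the conclusions themselves become false.

Let $G$ be a connected, simply connected, noncompact simple Lie group of Hermitian type. Let $T$ be a Cartan subgroup which is compact modulo the centre, and fix an invariant measure on $G/T$. Let $(\pi,\mathcal H)$ belong to the holomorphic discrete series of $G$, and let $v$ be a unit lowest weight vector. The vectors $\pi(g)v$ are the coherent states. For $\psi\in\mathcal H$ put
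\[
U_\psi(gT)=|\langle\psi,\pi(g)v\rangle|,\qquad
\|\psi\|_p^p=\frac{\int_{G/T}U_\psi^p}{\int_{G/T}U_v^p}.
\]
We call $p>0$ \emph{admissible} if the denominator is finite. Coherent states have norm one for all such $p$. The inequality in question is
\begin{equation}\label{contr}
\|\psi\|_q\le\|\psi\|_p,\qquad \psi\in\mathcal H,\quad p\text{ admissible},\quad q>p.
\end{equation}
Its derivative at $q=p=2$ says that coherent states minimize the Wehrl entropy.

For the Heisenberg group the analogous inequality is due to Lieb \cite{Lieb} and Carlen \cite{Car}. For $SU(2)$ see \cite{LS14}, \cite{KNOT} and \cite{Fra}. For $SU(1,1)$, Kulikov \cite{Kul} proved \eqref{contr} for all exponents, settling a conjecture of \cite{LS19}. Kalaj's isoperimetric theorem \cite{Kal}, combined with conditional results of Li--Su and Singh, gives \eqref{contr} for all exponents in the scalar holomorphic discrete series of $SU(n,1)$. For general $G$ and $\pi$, van Haastrecht and Zhang \cite{HZ} obtained the sharp inequality when $p=2$ and $q$ is an even integer. For all compact semisimple groups the case $p=2<q$ is a recent theorem of Zhang; see the account in \cite{Reu}. We are not aware of an earlier counterexample to \eqref{contr}.

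\begin{theorem}\label{main}
Inequality \eqref{contr} holds in every holomorphic discrete series representation of $G$ if and only if $G$ is the universal cover of $SU(1,1)$.

More precisely, for any other $G$ and any $0<p\le1$ there are a holomorphic discrete series representation for which $p$ is admissible, an exponent $q>p$ and a vector $\psi$ such that $\|\psi\|_q>\|\psi\|_p$.
\end{theorem}

The ``if'' part is Kulikov's theorem. Counterexamples also exist among the representations of the adjoint group; see Remark~\ref{adjoint}.

For $SU(n,1)$ we obtain a larger range of exponents, with examples that need no representation theory. Let $\mathbb B$ be the unit ball of $\Cm^n$ with the invariant measure $dm=(1-|z|^2)^{-n-1}dA$. For $\lambda>n$ and a holomorphic vector field $f:\mathbb B\to\Cm^n$, let
\begin{equation}\label{field}
V_f(z)^2=(1-|z|^2)^{\lambda}\Big((1-|z|^2)|f(z)|^2+|\langle f(z),z\rangle|^2\Big),\qquad
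\|f\|_p^p=\frac{\int V_f^p\,dm}{\int V_{e_1}^p\,dm},
\end{equation}
where $e_1,\dots,e_n$ is the standard basis. Thus $V_f^2$ is the squared Bergman length of $f$ times a standard weight. The fields with $V_f\in L^2(m)$ form a holomorphic discrete series representation in which the constant field $e_1$ is a coherent state. The two definitions of $\|\cdot\|_p$ agree, as we recall in Section~\ref{sec-ball}, and $p$ is admissible exactly when $p\lambda>2n$.

\begin{theorem}\label{ball}
Let $n\ge2$, $\lambda>n$, and $f_\eps=e_1+\eps z_1e_2$. For admissible $p$, put $\kappa=p\lambda/2-n+1>1$. Then, as $\eps\to0$,
\begin{equation}\label{expansion}
\|f_\eps\|_p^2=1+\frac{\eps^2}{\lambda+1}
\left[1+\Big(\frac2p-1\Big)\Big(1-\frac1\kappa\Big)\right]+O(\eps^3).
\end{equation}
Consequently, given any $0<p<q<2$, if $\lambda>2n/p$ is close enough to $2n/p$, then $\|f_\eps\|_q>\|f_\eps\|_p$ for all small $\eps>0$.
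\end{theorem}

So coherent states need not even be local maximizers. For instance, one may take $n=2$, $\lambda=5$, $p=1$ and any $1<q<6/5$.

On large groups the failure is also large. Let $h$ be the dual Coxeter number of $G$. It equals $k+l$ for $SU(k,l)$ and $n+1$ for $Sp(2n,\mathbb R)$.

\begin{theorem}\label{large}
For every $0<p<2$ there are $q\in(p,2)$, $c>1$ and $h_0$ with the following property. Every $G$ with $h\ge h_0$ has a holomorphic discrete series representation for which $p$ is admissible, and a vector $\psi$ in it, such that $\|\psi\|_p=1$ and $\|\psi\|_q\ge c^{h}$.
\end{theorem}

The mechanism behind Theorems~\ref{main} and \ref{large} is the following. Normalize $U_v^p$ to a probability measure. When $p$ is close to the threshold of integrability, this measure lives near infinity. There a holomorphic coordinate can be distributed like a \emph{real} Gaussian variable times a phase. A slight increase of $p$ moves its law towards that of a \emph{complex} Gaussian, which at equal variance has larger moments of every order between $0$ and $2$.

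Section~\ref{sec-app} draws the consequences for the monotonicity theorem and for the Faber--Krahn inequality. All our counterexamples have $q<2$ and a lowest $K$-type of dimension greater than one. We do not settle \eqref{contr} for $q\ge2$, nor for scalar representations of higher rank.

\section{Proof of Theorem \ref{ball}}\label{sec-ball}

We first compare the two definitions of the norm. The universal cover of $SU(n,1)$ acts on vector fields by push-forward, times the usual multiplier of weight $\lambda+2$, and $V_{\pi(g)f}(gz)=V_f(z)$. By rotation invariance, the inner product of $f$ with a constant field $e$ is $\langle f(0),e\rangle$. Hence $U_f(gT)$ is the modulus of the first coordinate of $(\pi(g)^{-1}f)(0)$, a vector of length $V_f(g\cdot0)$. The stabilizer of the origin is transitive on complex lines. Averaging $U_f^p$ over it therefore gives $V_f^p$ times a constant independent of $f$, which proves the agreement.

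Put $s=p/2$, $z'=(z_2,\dots,z_n)$, and
\[
y=1-|z'|^2,\qquad x=|z_1|^2/y,\qquad t=|z_2|^2.
\]
Then $1-|z|^2=(1-x)y$ and $V_{e_1}^2=(1-x)^\lambda y^{\lambda+1}$. Since $s\lambda-n-1=\kappa-2$, the measure $V_{e_1}^p\,dm$ is proportional to
\[
(1-x)^{\kappa-2}\,dx\;d(\arg z_1)\;y^{\kappa+s-1}dA(z').
\]
It is finite if and only if $\kappa>1$. Let $\E$ be the expectation for the normalized measure. The variables $x$ and $z'$ are independent, and beta integrals give
\[
\E x=\frac1\kappa,\qquad \E x^2=\frac2{\kappa(\kappa+1)},\qquad
\E t=\frac1N,\qquad \E y=\frac{\kappa+s}N,
\]
where $N=\kappa+s+n-1=s(\lambda+1)$.

From \eqref{field} we get $V_{f_\eps}^2/V_{e_1}^2=1+2\eps\re a+\eps^2b$, with
\[
a=z_1^2\bar z_2/y,\qquad |a|^2=x^2t,\qquad b=x(1-x)y+xt.
\]
Both $a$ and $b$ are bounded, and $\E a=\E a^2=0$ by rotating $z_2$. Taylor's formula now yields
\[
\|f_\eps\|_p^2=\big(\E(1+2\eps\re a+\eps^2b)^s\big)^{1/s}
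=1+\eps^2\big(\E b+(s-1)\E|a|^2\big)+O(\eps^3).
\]
The coefficient of $\eps^2$ is
\[
\frac{(\kappa-1)(\kappa+s)+(\kappa+1)+2(s-1)}{N\kappa(\kappa+1)}
=\frac{\kappa+s-1}{(\lambda+1)s\kappa},
\]
and this is \eqref{expansion}.

Finally, fix $p<q<2$ and let $\lambda\downarrow2n/p$. At the exponent $p$ the bracket in \eqref{expansion} tends to $1$, because $\kappa\to1$. At the exponent $q$ it tends to a number greater than $1$, because the corresponding $\kappa$ tends to $1+n(q/p-1)$. This proves the last assertion. \qed

\begin{remark}
The expansion can be differentiated in $p$. At $p=2$ it shows that the Wehrl entropy of $f_\eps/\|f_\eps\|_2$ exceeds that of $e_1$ by
\[
\frac{\lambda-n}{\lambda-n+1}\,\|f_\eps-e_1\|_2^2+O(\eps^3).
\]
So this example is consistent with the entropy conjecture, with a margin that vanishes as $\lambda\downarrow n$.
\end{remark}

\section{Proof of Theorems \ref{main} and \ref{large}}

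Assume that $G$ does not cover $SU(1,1)$. This is equivalent to $m:=h-2\ge1$.

For $\kappa>1$, let $\sigma$ be a random point of the unit disc with density $\frac{\kappa-1}\pi(1-|\sigma|^2)^{\kappa-2}$. Conditionally on $\sigma$, let $z_1,\dots,z_m$ be independent centred Gaussian variables in $\Cm$ such that $|z_j|^2$ has mean $1$ and $z_j^2$ has mean $-\sigma$. We write $\E_\kappa$ for the resulting expectation. In particular $\E_\kappa|\sigma|^{2j}=j!/(\kappa)_j$.

The next result, proved in the Appendix, reduces both theorems to a computation in this model.

\begin{proposition}\label{limit}
Let $\nu>m+1$, and let $f$ be a homogeneous polynomial of degree $k$ on $\Cm^m$. For large integers $L$ there are holomorphic discrete series representations $\pi_L$ of $G$, and vectors $\psi_L$ in them, with the following property. Whenever $s\nu>m+1$, the exponent $2s$ is admissible for $\pi_L$ and
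\begin{equation}\label{lim}
\lim_{L\to\infty}\|\psi_L\|_{2s}^2=s^{-k}\big(\E_{s\nu-m}|f(z)|^{2s}\big)^{1/s}.
\end{equation}
\end{proposition}

Given $|\sigma|=r$, the real covariance matrix of $z_j$ has eigenvalues $(1\pm r)/2$. So $|z_j|^2$ has the law of $R(1+r\cos\varphi)$, with $R$ standard exponential and $\varphi$ uniform and independent of $R$. Thus
\begin{equation}\label{cond}
\E\big(|z_j|^{2s}\mid\sigma\big)=\Gamma(1+s)\,c_s(|\sigma|),\qquad
c_s(r)=\frac1{2\pi}\int_0^{2\pi}(1+r\cos\varphi)^s\,d\varphi.
\end{equation}
The binomial series gives
\begin{equation}\label{series}
c_s(r)=\sum_{j\ge0}\frac{(-\frac s2)_j(\frac{1-s}2)_j}{j!^2}\,r^{2j}.
\end{equation}
For $0<s<1$ all the coefficients with $j\ge1$ are negative, and $c_s(1)>0$. Hence
\begin{equation}\label{cs}
c_s(1)<1,\qquad c_s(r)\ge1-r^2\quad(0\le r\le1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Take $f=z_1$. By \eqref{cond}, \eqref{series} and Gauss's summation formula for ${}_2F_1$,
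\[
\ell(s,\kappa):=\log\E_\kappa|z_1|^{2s}
=\log\frac{\Gamma(1+s)\,\Gamma(\kappa)\,\Gamma(\kappa+s-\frac12)}
{\Gamma(\kappa+\frac s2)\,\Gamma(\kappa+\frac{s-1}2)}.
\]
The right-hand side is smooth across $\kappa=1$. The logarithm of the limit \eqref{lim} is $D_\nu(s)=-\log s+\ell(s,s\nu-m)/s$. Therefore $sD_\nu'(s)=J(s,s\nu-m)$, where
\[
J(s,\kappa)=-1+\Big(\partial_s\ell-\frac\ell s\Big)+\frac{\kappa+m}s\,\partial_\kappa\ell.
\]
We claim that
\begin{equation}\label{J}
J(s,1)>0\qquad\text{for }0<s\le\tfrac12.
\end{equation}

Let $\Psi=\Gamma'/\Gamma$. The duplication formula gives $\ell(s,1)=\log\big(2^s\Gamma(s+\frac12)/\sqrt\pi\big)$. As $\Psi'$ is decreasing, at $\kappa=1$ we have
\[
\partial_s\ell-\frac\ell s=\frac1s\int_0^st\,\Psi'(t+\tfrac12)\,dt\ge\frac s2\Psi'(1)=\frac{\pi^2}{12}s.
\]
Also at $\kappa=1$,
\begin{align*}
\partial_\kappa\ell&=\Psi(1)+\Psi(s+\tfrac12)-\Psi(1+\tfrac s2)-\Psi(\tfrac{1+s}2)\\
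&=\int_0^{s/2}\!\!\int_0^{(1-s)/2}-\Psi''\big(\tfrac{1+s}2+t+t'\big)\,dt'\,dt.
\end{align*}
The function $-\Psi''(x)=2\sum_{j\ge0}(x+j)^{-3}$ is convex and decreasing. The mean of its argument over the rectangle is $\frac34+\frac s2\le1$. By Jensen's inequality, $\partial_\kappa\ell\ge\frac12s(1-s)\zeta(3)$. Since $m+1\ge2$, we obtain
\[
J(s,1)\ge-1+\frac{\pi^2}{12}s+\zeta(3)(1-s)\ge-1+\frac{\pi^2}{24}+\frac{\zeta(3)}2>-1+0.41+0.60>0,
\]
which is \eqref{J}.

Now let $p\le1$ and $s=p/2$. Choose $\nu$ slightly greater than $(m+1)/s$. Then $D_\nu'(s)>0$ by continuity, so $D_\nu(q/2)>D_\nu(p/2)$ for some $q>p$. Proposition~\ref{limit} gives $\|\psi_L\|_q>\|\psi_L\|_p$ for large $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
Let $s=p/2<1$ and $\gamma(t)=\Gamma(1+t)^{1/t}/t$. By \eqref{cs} we can fix $s'\in(s,1)$ so close to $s$ that
\[
\beta:=\frac{\gamma(s')}{\gamma(s)\,c_s(1)^{1/s}}>1.
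\]
Put $q=2s'$. Apply Proposition~\ref{limit} with $f=z_1\cdots z_m$ and $\nu=(m+\kappa)/s$, where $\kappa>1$. Note that $\kappa':=s'\nu-m\ge\kappa_m$, where $\kappa_m=1+m(s'/s-1)$. Conditional independence, Jensen's inequality and \eqref{cs} give
\begin{align*}
\lim_L\|\psi_L\|_p^2&=\gamma(s)^m\big(\E_\kappa\, c_s(|\sigma|)^m\big)^{1/s},\\
\lim_L\|\psi_L\|_q^2&=\gamma(s')^m\big(\E_{\kappa'}\,c_{s'}(|\sigma|)^m\big)^{1/s'}
\ge\gamma(s')^m(1-1/\kappa_m)^{m/s'}.
\end{align*}
As $\kappa\downarrow1$, $|\sigma|$ tends to $1$ in probability. Taking $\kappa$ close to $1$, and then $L$ large, we get
\[
\frac{\|\psi_L\|_q^2}{\|\psi_L\|_p^2}\ge\frac12\Big(\beta\,(1-1/\kappa_m)^{1/s'}\Big)^m.
\]
Since $\kappa_m\to\infty$ as $m=h-2\to\infty$, the theorem holds with any $1<c<\sqrt\beta$.
\end{proof}

\section{Applications: monotonicity and Faber--Krahn inequalities}\label{sec-app}

The coherent states form a homogeneous K\"ahler manifold, and $U_\psi$ is the pointwise norm of a holomorphic section of a homogeneous line bundle on it. Thus $\log U_\psi$ has the same constant Laplacian as $\log U_v$ away from the zeros, as in the three examples of \cite{KNOT}. Write $\mu_\psi(t)=|\{U_\psi>t\}|$.

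In those examples the monotonicity theorem is sharp, meaning that coherent states give equality in its differential inequality. Sharpness forces the following rule: if $\mu_\psi>\mu_v$ at one level, then $\mu_\psi\ge\mu_v$ at all lower levels \cite[Lemma 3.1]{KNOT}. The global and local estimates of \cite{KNOT} are derived from this rule. The rule and both estimates fail in our setting.

\begin{corollary}
Let $\pi,p,q,\psi$ be any of the counterexamples above, normalized by $\|\psi\|_p=1$. Then:
\begin{enumerate}
\item there are $0<t_1<t_2$ with $\mu_\psi(t_2)>\mu_v(t_2)$ and $\mu_\psi(t_1)<\mu_v(t_1)$;
\item there is $t>0$ with $\int(U_\psi^p-t)_+>\int(U_v^p-t)_+$;
\item there is a set $\Omega$ of finite measure such that $\int_\Omega U_\psi^p>\sup_{|E|=|\Omega|}\int_EU_v^p$.
\end{enumerate}
\end{corollary}

\begin{proof}
Put $\delta=\mu_\psi-\mu_v$. We have $\int_0^\infty t^{p-1}\delta\,dt=0$ and $\int_0^\infty t^{q-1}\delta\,dt>0$. The number $t_0=\sup\{t:\delta(t)>0\}$ is positive, and it is finite because $U_\psi$ is bounded. If (1) were false, we would have $\delta\ge0$ below $t_0$ and $\delta\le0$ above it. Then
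\[
\int_0^\infty t^{q-1}\delta\,dt=\int_0^\infty(t^{q-p}-t_0^{q-p})\,t^{p-1}\delta\,dt\le0,
\]
a contradiction.

Statement (2) follows from $x^r=r(r-1)\int_0^\infty(x-t)_+t^{r-2}dt$ with $r=q/p$. With this $t$, let $\Omega=\{U_\psi^p>t\}$. If $|E|=|\Omega|$, then
\[
\int_EU_v^p\le t|\Omega|+\int(U_v^p-t)_+<t|\Omega|+\int(U_\psi^p-t)_+=\int_\Omega U_\psi^p,
\]
which gives (3).
\end{proof}

In particular, no substitute for the isoperimetric inequality can give a sharp monotonicity theorem for all holomorphic discrete series of a group other than $SU(1,1)$. A proof of the Wehrl conjecture in that generality cannot treat all exponents $p$ alike.

\section{Appendix, Proof of Proposition \ref{limit}}

We let the lowest weight tend to infinity parallel to the boundary of the range of square integrability. This is a contraction in the sense of \.In\"on\"u and Wigner \cite{IW}. The limit is the familiar system of squeezed coherent states of the Jacobi group; see \cite{Ber}.

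\subsection{The representations}
Choose positive roots for $T$ so that the noncompact ones are the roots of $\mathfrak p^+$. Let $\rho$ be half their sum and $\theta$ the highest root. The root $\theta$ is noncompact, and $h=1+\rho(\theta^\vee)$. For a positive root $\alpha\ne\theta$ we have $\alpha(\theta^\vee)\in\{0,1\}$, and the value is $1$ exactly when $\theta-\alpha$ is a root. Evaluating $2\rho(\theta^\vee)$ shows that these roots form $m=h-2$ pairs $\{\alpha,\theta-\alpha\}$.

Let $*$ be the antilinear involution equal to $-1$ on the real Lie algebra. Choose root vectors with $[X_\alpha^*,X_\alpha]=\epsilon_\alpha\alpha^\vee$, where $\epsilon_\alpha=1$ for noncompact $\alpha$ and $\epsilon_\alpha=-1$ for compact $\alpha$. Inner products are linear in the first variable. We use the following classical facts, due to Harish-Chandra \cite{HC}.

\begin{enumerate}
\item[(a)] Let $\Lambda$ be a real weight such that $-\Lambda(\alpha^\vee)$ is a nonnegative integer for every compact $\alpha>0$, and $\Lambda(\theta^\vee)>h-1$. Then $\Lambda$ is the lowest weight of a holomorphic discrete series representation. Schur's orthogonality relations hold, and $\big(\int U_v^2\big)^{-1}=C\prod_{\alpha>0}|(\Lambda-\rho)(\alpha^\vee)|$ with $C$ independent of $\Lambda$.
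\item[(b)] For almost every $gT$, the number $\log U_v(gT)$ is a linear function of $\Lambda$. Moreover there are complex numbers $x_\alpha(gT)$, independent of $\Lambda$, such that for every finite sum $\psi$ of weight vectors
\[
\frac{\langle\psi,\pi(g)v\rangle}{\langle v,\pi(g)v\rangle}
=P_\psi:=\Big\langle\psi,\exp\Big(\sum_{\alpha>0}\bar x_\alpha X_\alpha\Big)v\Big\rangle .
\]
Only finitely many terms of the exponential series contribute.
\end{enumerate}
Fact (b) is the decomposition $g\in P^+K_{\Cm}P^-$ underlying the construction of $\pi$, followed by the Gauss decomposition of the middle factor.

Let $\omega$ vanish on the compact coroots, with $\omega(\theta^\vee)=1$. Let $\eta$ take the value $-1$ on each compact simple coroot, with $\eta(\theta^\vee)=0$. Every noncompact positive root is $\theta$ minus a sum of compact simple roots. Hence
\[
n_\alpha:=\epsilon_\alpha\eta(\alpha^\vee)>0\qquad\text{for all positive }\alpha\ne\theta.
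\]
For $\nu>m+1$ and an integer $L\ge0$, let $\pi_{\nu,L}$ have lowest weight $\Lambda=\nu\omega+L\eta$. By (b), $U_v^2=A^\nu B^L$ for two fixed functions $A,B$ that are positive almost everywhere. Since $U_v\le1$ for every $L$, we have $B\le1$. So for every real $t\ge0$ there is a probability measure $\mathbb P_{\nu,t}$ on $G/T$ with density proportional to $A^\nu B^t$. We study the law under $\mathbb P_{\nu,t}$ of
\[
y^{(t)}_\alpha=\sqrt{tn_\alpha}\,x_\alpha\quad(\alpha\ne\theta),\qquad y^{(t)}_\theta=x_\theta.
\]

\subsection{The contraction}
Fix $\nu$. In $\pi_{\nu,L}$ put $Y_\theta=X_\theta$, and $Y_\alpha=X_\alpha/\sqrt{Ln_\alpha}$ for $\alpha\ne\theta$. Let $\xi$ be a fixed sum of positive roots, and let $\alpha,\beta\ne\theta$ be distinct positive roots. As $L\to\infty$:
\begin{enumerate}
\item[(i)] $[Y_\alpha^*,Y_\alpha]$ is the scalar $1+O(1/L)$ on vectors of weight $\Lambda+\xi$;
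\item[(ii)] $[Y_\theta^*,Y_\theta]$ is the scalar $\nu+\xi(\theta^\vee)$ on such vectors;
\item[(iii)] $[Y_\alpha^*,Y_\beta]$ is $O(L^{-1/2})$ times one of the operators $Y_\gamma$, $Y_\gamma^*$;
\item[(iv)] $[Y_\alpha^*,Y_\theta]=d_\alpha Y_{\theta-\alpha}$, with $d_\alpha$ independent of $L$, if $\theta-\alpha$ is a root; otherwise it is zero.
\end{enumerate}

Let $\alpha+\beta=\theta$. The Jacobi identity gives
\[
d_\alpha[Y_\beta^*,Y_\beta]-d_\beta[Y_\alpha^*,Y_\alpha]=[[Y_\beta^*,Y_\alpha^*],Y_\theta]=O(1/L)\,\theta^\vee.
\]
Applying this to $v$ and letting $L\to\infty$, we get $d_\alpha=d_\beta$. Since $Y_\alpha^*$ commutes with $Y_\theta^*$, we also have
\[
Y_\alpha^*=[Y_\alpha^*,[Y_\theta^*,Y_\theta]]=d_\alpha[Y_\theta^*,Y_\beta]=d_\alpha\bar d_\beta\,Y_\alpha^*.
\]
Thus $|d_\alpha|=1$. After changing the phase of one root vector in each pair, all $d_\alpha$ equal $1$.

The limiting relations have the following realization. Consider polynomials in variables $y_\alpha$, $\alpha>0$, where $y_\alpha$ has weight $\alpha$. Write $\sigma=y_\theta$, and let $(a_j,b_j)$, $1\le j\le m$, be the variables of the $m$ pairs. Put $\kappa=\nu-m>1$. Declare the monomials orthogonal, with
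\[
\|y^k\|^2=\frac{k_\theta!}{(\kappa)_{k_\theta}}\prod_{\alpha\ne\theta}k_\alpha!.
\]
Set $\Box=\sum_j\partial_{a_j}\partial_{b_j}$ and
\[
\tilde Y_\alpha=y_\alpha\quad(\alpha\ne\theta),\qquad
\tilde Y_\theta=\sum_ja_jb_j+\kappa\sigma+\sigma^2\partial_\sigma.
\]
The adjoints are $\tilde Y_\alpha^*=\partial_{y_\alpha}$ and $\tilde Y_\theta^*=\Box+\partial_\sigma$, and they annihilate $1$. These operators satisfy (i)--(iv) with $d_\alpha=1$ and no error terms. For (ii), note that
\[
[\tilde Y_\theta^*,\tilde Y_\theta]=m+\sum_j(a_j\partial_{a_j}+b_j\partial_{b_j})+\kappa+2\sigma\partial_\sigma.
\]

It follows that for every word $W$ in the $Y_\alpha$ and $Y_\alpha^*$, with corresponding word $\tilde W$,
\begin{equation}\label{words}
\langle Wv,v\rangle\longrightarrow\langle\tilde W1,1\rangle.
\end{equation}
Indeed, move the starred letters to the right. A nonempty word so ordered has expectation zero. By (i)--(iv) and their adjoints, each interchange produces a shorter word, with a coefficient converging to the one in the limit model. Induction on the length gives \eqref{words}.

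\subsection{The limit law}
In the limit model the analogue of $P_\psi$ is
\[
\tilde P_\psi(y):=\Big\langle\psi,\exp\Big(\sum\bar y_\alpha\tilde Y_\alpha\Big)1\Big\rangle=(e^{\sigma\Box}\psi)(y),
\]
as one sees by taking adjoints and using Taylor's formula.

Let $\mathbb Q_\kappa$ be the following law of $y$. The variable $\sigma$ has density $\frac{\kappa-1}\pi(1-|\sigma|^2)^{\kappa-2}$. The $a_j$, the unpaired $y_\alpha$ with $\alpha\neq\theta$, and auxiliary variables $w_j$ are standard complex Gaussians, independent of each other and of $\sigma$. Finally,
\[
b_j=-\sigma\bar a_j+\sqrt{1-|\sigma|^2}\,w_j.
\]
Conditionally on $\sigma$, the Gaussian formula gives
\[
\E\Big(e^{ua_j+u'b_j+\sigma uu'}\;\overline{e^{ra_j+r'b_j+\sigma rr'}}\Bigm|\sigma\Big)=e^{u\bar r+u'\bar r'}.
\]
Compare Taylor coefficients and then integrate in $\sigma$. The result is
\begin{equation}\label{schur}
\int\tilde P_\psi\,\overline{\tilde P_\phi}\;d\mathbb Q_\kappa=\langle\psi,\phi\rangle.
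\end{equation}
Under $\mathbb Q_\kappa$ the variables $z_j=(a_j+b_j)/\sqrt2$ have exactly the law used in Proposition~\ref{limit}.

\subsection{Convergence of moments}
Write $\exp(\sum\bar y_\alpha Y_\alpha)v=\sum_k\bar y^ke_k$, so that $P_\psi=\sum_k\langle\psi,e_k\rangle(y^{(L)})^k$. Define $\tilde e_k$ in the same way. Let $I$ be the finite set of multi-indices $k$ for which the height of $\sum k_\alpha\alpha$ is at most a given number. Let $S_L$ and $\tilde S$ be the Gram matrices of $(e_k)_{k\in I}$ and $(\tilde e_k)_{k\in I}$. By \eqref{words}, $S_L\to\tilde S$.

The span of the monomials $y^k$, $k\in I$, contains the $\tilde e_k$, $k\in I$. An element $\psi$ of this span that is orthogonal to all of them has $e^{\sigma\Box}\psi=0$, so it vanishes. Hence these $\tilde e_k$ form a basis of the span. Therefore $\tilde S$ is invertible, and so is $S_L$ for large $L$.

Distinct weight spaces are orthogonal. So the coefficient matrix of the polynomials $P_{e_k}$, $k\in I$, is $S_L$. This has two consequences. First, any given polynomial in $y^{(L)}$ equals $P_\psi$ for some $\psi$ once $L$ is large. Second, Schur's relations $\int P_\psi\overline{P_\phi}\,d\mathbb P_{\nu,L}=\langle\psi,\phi\rangle$ show that the matrix of mixed moments of $y^{(L)}$ indexed by $I$ is $S_L^{-1}$. By \eqref{schur}, the corresponding matrix for $\mathbb Q_\kappa$ is $\tilde S^{-1}$. Thus, for every polynomial $R$,
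\begin{equation}\label{moments}
\int|R(y^{(t)})|^2\,d\mathbb P_{\nu,t}\longrightarrow\int|R|^2\,d\mathbb Q_{\nu-m}
\end{equation}
as $t\to\infty$ through the integers.

The same holds for real $t\to\infty$. Indeed, with $L=\lfloor t\rfloor$ we have $B^{L+1}\le B^t\le B^L$. By (a), the ratio of $\int A^\nu B^{L+1}$ to $\int A^\nu B^L$ tends to $1$. Also $R(y^{(t)})$ is a polynomial in $y^{(L)}$, or in $y^{(L+1)}$, whose coefficients tend to those of $R$. So the left side of \eqref{moments} lies between two quantities with the required limit.

By polarization, all mixed moments converge. The law $\mathbb Q_{\nu-m}$ has Gaussian tails, so it is determined by its moments. Hence $y^{(t)}$ converges to it in distribution. Boundedness of all moments gives uniform integrability, and \eqref{moments} remains true with any positive exponent in place of $2$.

\subsection{Conclusion}
Let $z_j^{(t)}$ be obtained from $y^{(t)}$ by the formula $z_j=(a_j+b_j)/\sqrt2$. Take $\pi_L=\pi_{\nu,L}$, and choose $\psi_L$ with $P_{\psi_L}=f(z^{(L)})$. If $s\nu>m+1$, then $U_v^{2s}=A^{s\nu}B^{sL}$ is integrable. Since $z^{(L)}=s^{-1/2}z^{(sL)}$ and $f$ has degree $k$,
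\[
\|\psi_L\|_{2s}^{2s}=s^{-ks}\int|f(z^{(sL)})|^{2s}\,d\mathbb P_{s\nu,sL}
\longrightarrow s^{-ks}\,\E_{s\nu-m}|f(z)|^{2s},
\]
where we used the previous subsection with $s\nu$ in place of $\nu$. This is \eqref{lim}. \qed

\begin{remark}\label{adjoint}
The weights $\omega$ and $\eta$ are rational combinations of roots. If $\nu$ and $L$ are multiples of a suitable integer, then $\Lambda$ lies in the root lattice and $\pi_{\nu,L}$ is trivial on the centre. Take such a $\nu>2(m+1)$, and take $s$ slightly greater than $(m+1)/\nu$. Then \eqref{J} gives $D_\nu'(s)>0$. So \eqref{contr} fails, for some $p<q<1$, in a discrete series representation of the adjoint group of $G$.
\end{remark}

\end{document}
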